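\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\SG}{\mathsf\Gamma}
\newcommand{\SK}{\mathsf K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\lat}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the eigenvalue asymptotics]
{A short proof of the eigenvalue asymptotics for Coulombic one-particle density matrices}
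\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bound state $\psi$ of an $N$-electron atom determines a one-particle density operator $\SG$
and a kinetic energy density operator $\SK$. Fournais and Sobolev computed the limits of
$k^{8/3}\lambda_k(\SG)$ and $k^{2}\lambda_k(\SK)$ and, for totally antisymmetric $\psi$,
the limits of $k^{10/3}\lambda_k(\SG)$ and $k^{8/3}\lambda_k(\SK)$.
We derive all four formulas, under the original hypotheses, by one short argument.
The Schr\"odinger equation and Hardy's inequality give the leading term of the
Fourier transform of $\psi$ in one electron variable, and the eigenvalues are then counted
with plane waves. The proof needs no Jastrow factors, no pointwise estimates for derivatives of $\psi$,
and no spectral theory of pseudodifferential operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the two main theorems of
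S.~Fournais and A.\,V.~Sobolev \cite{FS}. They are reproduced below as Theorems \ref{thm:gen}
and \ref{thm:asym}, with the same hypotheses and the same coefficients.
Our contribution is the method, which works entirely in $L^2$ and
treats the general and the antisymmetric case together.

\subsection{Background}
Let $N\ge 2$ and $Z>0$. The atomic Hamiltonian
\[
\CH_N=\sum_{k=1}^N\Big(-\Delta_{x_k}-\frac{Z}{|x_k|}\Big)+\sum_{1\le j<k\le N}\frac1{|x_j-x_k|},
\qquad \bx=(x_1,\dots,x_N)\in\R^{3N},
\]
with domain $W^{2,2}(\R^{3N})$ is self-adjoint and bounded below in $L^2(\R^{3N})$,
see \cite[Theorem X.16]{RS2}, and its eigenfunctions are continuous, see \cite{Kato}.
These are the only facts about $\CH_N$ that we take from the literature. Continuity serves only
to give a pointwise meaning to $\psi$ on the sets $x_j=x_k$.

Fix a normalized eigenfunction, $\CH_N\psi=E_0\psi$. We write $x\in\R^3$ for the position of one electron and
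$\by=(y_1,\dots,y_{N-1})$ for the positions of the others, and we set
\[
\psi_j(\by,x)=\psi(y_1,\dots,y_{j-1},x,y_j,\dots,y_{N-1}),\qquad u=(\psi_1,\dots,\psi_N).
\]
The \emph{one-particle density operator} $\SG$ and the \emph{one-particle kinetic energy density operator}
$\SK$ act in $L^2(\R^3)$ and have the kernels
\begin{align*}
\gamma(x,x')&=\int_{\R^{3N-3}}\overline{u(\by,x)}\cdot u(\by,x')\,d\by,\\
\varkappa(x,x')&=\int_{\R^{3N-3}}\overline{\nabla_xu(\by,x)}\cdot\nabla_{x'}u(\by,x')\,d\by .
\end{align*}
They are non-negative and of trace class. Their eigenvalues $\lambda_k$ are listed in non-increasing order
with multiplicity, and a finite list is continued by zeros.

The decay law $k^{-8/3}$ for $\lambda_k(\SG)$ was first discussed for two electrons in the chemical
literature, see \cite{CP}. Sobolev \cite{So22,So22a} proved asymptotic formulas for $\SG$ and $\SK$
for every $N$, assuming exponential decay of $\psi$ and using the description of $\psi$ near pair collisions
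found in \cite{FHOS09}. In \cite{So25} he obtained upper bounds under weaker decay assumptions, including
improved bounds for antisymmetric states. The asymptotics under these weaker assumptions, with
coefficients expressed directly through $\psi$, and the asymptotics in the antisymmetric case
are the results of \cite{FS}. A $k^{-8/3}$ law for minimizers of the M\"uller functional was proved
by Frank, Meng, Nam and Siedentop \cite{FMNS}.

The proof in \cite{FS} starts from pointwise information about $\psi$. It combines Jastrow factors, the
$C^{1,1}$ theorem of \cite{FHOS05} and bounds for derivatives of all orders as in \cite{FSo}.
The antisymmetric case calls for a further analysis in H\"older spaces.
This information is converted into spectral information by the Besov space estimates \cite{BSest}
and the pseudodifferential asymptotics \cite{BSas} of Birman and Solomyak.
None of these results is used below.

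\subsection{Main results}
The decay of $\psi$ is measured through the density $\rho(x)=\int|u(\by,x)|^2\,d\by$ and the quantities
\[
\lat{\rho}{q}=\bigg[\sum_{n\in\Z^3}\Big(\int_{n+[-1/2,1/2)^3}\rho(x)\,dx\Big)^q\bigg]^{1/q},\qquad q>0 .
\]
Put
\[
H(x)=\frac18\sum_{1\le j<k\le N}\int_{\R^{3N-6}}|\psi(\bx)|^2\Big|_{x_j=x_k=x}\ \prod_{i\ne j,k}dx_i ,
\]
where, here and later, an integral over $\R^{3N-6}$ is to be omitted if $N=2$. Define
\[
A=\frac13\Big(\frac2\pi\Big)^{5/4}\int_{\R^3}H(x)^{3/8}\,dx,\qquad
B=\frac4{3\pi}\int_{\R^3}H(x)^{1/2}\,dx .
\]

\begin{thm}[{\cite[Theorem 1.1]{FS}}]\label{thm:gen}
Let $\psi$ be a normalized eigenfunction of $\CH_N$.
\begin{enumerate}
\item If $\lat{\rho}{3/8}<\infty$, then $A<\infty$ and $\lim_{k\to\infty}k^{8/3}\lambda_k(\SG)=A^{8/3}$.
\item If $\lat{\rho}{1/2}<\infty$, then $B<\infty$ and $\lim_{k\to\infty}k^{2}\lambda_k(\SK)=B^{2}$.
\end{enumerate}
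\end{thm}

We call $\psi$ \emph{totally antisymmetric} if it changes sign whenever two of the $x_j$ are exchanged.
Then $H=0$, and its place is taken by
\[
E(x,\om)=\frac{N(N-1)}{24^2}\int_{\R^{3N-6}}|\om\cdot\nabla_{x_N}\psi(\bx)|^2\Big|_{x_{N-1}=x_N=x}
\,dx_1\cdots dx_{N-2},\qquad \om\in\Sph .
\]
The corresponding coefficients are
\[
A_{\rm asym}=\Big(\frac1{3\pi^6}\Big)^{2/5}\int_{\R^3}\int_{\Sph}E^{3/10}\,d\om\,dx,\qquad
B_{\rm asym}=\Big(\frac8{3\pi^9}\Big)^{1/4}\int_{\R^3}\int_{\Sph}E^{3/8}\,d\om\,dx .
\]

\begin{thm}[{\cite[Theorem 1.2]{FS}}]\label{thm:asym}
Let $\psi$ be a normalized, totally antisymmetric eigenfunction of $\CH_N$.
\begin{enumerate}
\item If $\lat{\rho}{3/10}<\infty$, then $A_{\rm asym}<\infty$ and
$\lim_{k\to\infty}k^{10/3}\lambda_k(\SG)=A_{\rm asym}^{10/3}$.
\item If $\lat{\rho}{3/8}<\infty$, then $B_{\rm asym}<\infty$ and
$\lim_{k\to\infty}k^{8/3}\lambda_k(\SK)=B_{\rm asym}^{8/3}$.
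\end{enumerate}
\end{thm}

\begin{remark}
The gradient in the definition of $E$ is a classical one. Indeed, Lemma \ref{lem:local} shows that
in the antisymmetric case $\psi(\by,\cdot)\in C^1(\R^3\setminus\{0\})$ for almost every $\by$.
This defines $E(x,\om)$ for almost every $x$.
\end{remark}

\subsection{Outline of the proof}\label{subsect:outline}
There are four steps.

\emph{Step 1: factorization.}
Let $(\iop(v)f)(\by)=\int v(\by,x)f(x)\,dx$. As in \cite{So22,So22a,FS}, we use the identities
\begin{equation}\label{eq:factor}
\SG=\iop(u)^*\iop(u),\qquad \SK=\iop(\nabla_xu)^*\iop(\nabla_xu).
\end{equation}
Thus we need the singular values of $\iop(\nabla_x^\nu u)$ for $\nu=0,1$.
Set $\ell=0$ in the setting of Theorem \ref{thm:gen} and $\ell=1$ in that of Theorem \ref{thm:asym}, and let
\begin{equation}\label{eq:param}
\tau=4+\ell-\nu,\qquad p=3/\tau .
\end{equation}
In each of the four cases the hypothesis is $\lat{\rho}{p/2}<\infty$, and the conclusion
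concerns the limit of $k^{2/p}\lambda_k$.

\emph{Step 2: the Fourier transform.}
We localize $x$ away from the nucleus and take the Fourier transform in $x$ alone.
The other electrons then enter through the resolvent of $\CH_{N-1}$ at an energy close to $-|\xi|^2$,
so their collisions with each other and with the nucleus need no analysis.
By Hardy's inequality, in $u/|x-y_k|$ one may replace $u$ by its leading Taylor term at $x=y_k$.
The outcome is an explicit expression of order $|\xi|^{-\tau}$
for the Fourier transform of $\nabla_x^\nu u$.

\emph{Step 3: counting with plane waves.}
The rank of a spectral projection $P$ is an integral in $\xi$ of $\|Pe_\xi\|^2$, where $e_\xi$
is a plane wave. Estimating the integrand gives the upper bounds. For a smooth model kernel,
passing to the limit in the same integral gives the asymptotics.

\emph{Step 4: the nucleus and infinity.}
The estimates are uniform on balls of radius comparable to $\min\{1,|x|\}$. A single sum over such balls
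shows that the regions near $x=0$ and near infinity are negligible. In particular, the cusp of $\psi$ at the
nucleus never has to be extracted.

Several ingredients have precedents. Sobolev \cite{So25} already estimated the singular values
through the Fourier transform in $x$, which he controlled by pointwise derivative bounds.
Hardy inequalities, including their improvement for antisymmetric functions, underlie
Yserentant's regularity theory \cite{Ys04}. In \cite{FMNS} they yield sharp Besov regularity
for a two-body equation. The eigenvalue equation is studied on the Fourier side, for other purposes, in
\cite{Ys25,MY}. Physicists have long known that the cusp at pair collisions produces a $|\xi|^{-8}$ tail in the
momentum distribution, see \cite{Kim,HBZ}. Counting eigenvalues with plane waves goes back to Berezin \cite{Ber}
and Li and Yau \cite{LY}. The passage to a smooth model is the standard procedure of Birman and Solomyak,
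and the observation that different collision sets decouple comes from \cite{So22} and
\cite[Lemma 8.3]{FS}. The asymptotics for the smooth model could be deduced from \cite{BSas}, but a
direct proof is short and we include it.

\subsection{Plan of the paper}
Step 2 is carried out in Section \ref{sect:reg}. Step 3 occupies Section \ref{sect:sing} (bounds)
and Section \ref{sect:model} (asymptotics). These two sections make no use of the Schr\"odinger equation.
Section \ref{sect:proof} contains Step 4 and the computation of the coefficients.

\subsection{Notational conventions}\label{subsect:notation}
The open ball in $\R^3$ with centre $a$ and radius $r$ is $\CB(a,r)$, and $\jb{\xi}=(1+|\xi|^2)^{1/2}$.
The relation $X\lesssim Y$ means $X\le CY$. The constant may depend on $N,Z,E_0$, but never on the centre or
the radius of a ball used for localization. By $\int_{y_k=x}F$ we mean the integral of $F(\by)$ over all
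$y_i$ with $i\ne k$, the variable $y_k$ being frozen at $x$.

\emph{Kernels.}
A \emph{kernel} is a square-integrable function $v(\by,x)$ with values in a finite-dimensional Hermitian space.
We regard it as a function of $x$ with values in the Hilbert space $\fh$ of square-integrable functions
of $\by$, and write $\widehat v(\xi)=\int e^{-i\xi\cdot x}v(\cdot,x)\,dx\in\fh$.
We say that $v$ is \emph{carried by} a ball $\CB$ if it vanishes for $x\notin\CB$.
The number of singular values of an operator $T$ that exceed $s>0$ is $n(s,T)$,
and $n(s,v)=n(s,\iop(v))$.

\emph{Tails.}
For $\tau>3/2$ put
\[
[v]_\tau^2=\sup_{R>0}R^{2\tau-3}\int_{|\xi|>R}\|\widehat v(\xi)\|^2\,d\xi,\qquad
[v]_{\tau,\infty}^2=\limsup_{R\to\infty}R^{2\tau-3}\int_{|\xi|>R}\|\widehat v(\xi)\|^2\,d\xi .
\]
Both $[\,\cdot\,]_\tau$ and $[\,\cdot\,]_{\tau,\infty}$ satisfy the triangle inequality.
If $\|\widehat v(\xi)\|\le c|\xi|^{-\tau}$ for all $\xi$, then $[v]_\tau\lesssim c$.
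If this holds for large $\xi$, then $[v]_{\tau,\infty}\lesssim c$.
Let $G_1(\om),\dots,G_{N-1}(\om)$ be polynomials in $\om\in\R^3$ with coefficients in $\fh$.
We say that $v$ has a \emph{tail of order $\tau$ with amplitudes $G_k$} if
\begin{equation}\label{eq:tail}
\int_{|\xi|>R}\Big\|\widehat v(\xi)-|\xi|^{-\tau}\sum_{k=1}^{N-1}e^{-i\xi\cdot y_k}\,G_k(\xi/|\xi|)\Big\|^2d\xi
=o(R^{3-2\tau}),\qquad R\to\infty .
\end{equation}
This relation between $v$ and $(G_k)$ is linear.

\section{Regularity of $\psi$}\label{sect:reg}

For $0<r\le1$ and integer $m$ we use the Sobolev norms in the variable $x$ at scale $r$:
\[
\|v\|_m^2=(2\pi)^{-3}\int\Lambda(\xi)^m\,\|\widehat v(\xi)\|^2\,d\xi,\qquad \Lambda(\xi)=r^{-2}+|\xi|^2 .
\]
The same notation applies to functions of $x$ alone, so that $\|v\|_m^2=\int\|v(\by,\cdot)\|_m^2\,d\by$. Clearly
\begin{equation}\label{eq:norms}
\|v\|_{m-1}\le r\|v\|_m,\qquad \|\nabla_xv\|_{m-1}\le\|v\|_m .
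\end{equation}
Multiplication by a smooth $\phi(x)$ with $|\p^\alpha\phi|\lesssim r^{-|\alpha|}$ is bounded in each of these
norms, uniformly in $r$, as one sees by scaling.

\subsection{Hardy's inequality}
We need the following standard form of it. The point values make sense
because $W^{m,2}(\R^3)\subset C^{m-2}(\R^3)$ for $m\ge2$.

\begin{lem}\label{lem:hardy}
Let $m\in\{0,1,2,3\}$, $z\in\R^3$ and $h\in W^{m,2}(\R^3)$. If $m\ge2$, assume that
$\p^\alpha h(z)=0$ for $|\alpha|\le m-2$. Then, with an absolute constant,
\[
\big\|\,|x-z|^{-1}h\,\big\|_{m-1}\lesssim\|h\|_m .
\]
\end{lem}

\begin{proof}
By translation and scaling we may take $z=0$ and $r=1$. The case $m=0$ is dual to the case $m=1$, so let $m\ge1$.
The hypothesis consists of finitely many continuous linear conditions. Hence we may assume by density that
$h\in C_0^\infty(\R^3)$ and $h=O(|x|^{m-1})$.

Let $j\ge1$ be an integer and let $\phi\in C_0^\infty(\R^3)$ be $O(|x|^{j-1})$. Integrate the identity
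\[
\operatorname{div}\big(x|x|^{-2j}|\phi|^2\big)
=(3-2j)|x|^{-2j}|\phi|^2+2|x|^{-2j}\operatorname{Re}\big(\overline\phi\;x\cdot\nabla\phi\big)
\]
over $|x|>\varepsilon$. The boundary term is $O(\varepsilon)$ and $|3-2j|\ge1$, so the Cauchy--Schwarz inequality gives
$\||x|^{-j}\phi\|_{L^2}\le2\||x|^{1-j}\nabla\phi\|_{L^2}$. By iteration,
\[
\||x|^{-j}\p^\alpha h\|_{L^2}\lesssim\|h\|_m\qquad\text{if }\ j+|\alpha|\le m .
\]
By the Leibniz rule these expressions dominate all derivatives of $h/|x|$ of order at most $m-1$ on $x\neq0$.
The derivatives of order at most $m-2$ are bounded, so differentiation produces no terms supported at the origin.
\end{proof}

\subsection{Local bounds}
The operator $\CH_N$ commutes with permutations of the electrons, so every $\psi_j$ is an eigenfunction. Therefore
\begin{equation}\label{eq:schr}
(-\Delta_x+L+W+b)u=0,
\end{equation}
where
\[
L=\CH_{N-1}-\inf\spec\CH_{N-1},\qquad W=\sum_{k=1}^{N-1}\frac1{|x-y_k|},\qquad
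b=\inf\spec\CH_{N-1}-E_0-\frac Z{|x|} .
\]
The operator $L$ acts in the variable $\by$ and is self-adjoint and non-negative in $\fh$. Hence
\begin{equation}\label{eq:res}
\|(\Lambda(\xi)+L)^{-1}\|\le\Lambda(\xi)^{-1}.
\end{equation}
In this section antisymmetry is used only through the property
\begin{equation}\label{eq:vanish}
u(\by,y_k)=0,\quad k=1,\dots,N-1,\qquad\text{if }\ \ell=1 .
\end{equation}

For $a\in\R^3\setminus\{0\}$ define
\[
r(a)=\min\{1,|a|/4\},\qquad M(a)=\Big(\int_{\CB(a,2r(a))}\rho(x)\,dx\Big)^{1/2}.
\]
For the rest of the section $a$ is fixed, $r=r(a)$ and $M=M(a)$. By a \emph{cut-off} we mean a function
$\chi\in C_0^\infty(\CB(a,2r))$ with $|\p^\alpha\chi|\lesssim r^{-|\alpha|}$ for all $\alpha$.
For any cut-off, \eqref{eq:schr} implies
\[
(r^{-2}-\Delta_x+L)(\chi u)=f_\chi-W\chi u,\qquad
f_\chi=\big((r^{-2}-b)\chi-\Delta\chi\big)u-2\nabla\chi\cdot\nabla_xu .
\]
Every term is square-integrable since $u\in W^{2,2}(\R^{3N})$. Taking the Fourier transform, we get
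\begin{equation}\label{eq:basic}
\widehat{\chi u}(\xi)=(\Lambda(\xi)+L)^{-1}\big(\widehat{f_\chi}(\xi)-\widehat{W\chi u}(\xi)\big).
\end{equation}

\begin{lem}\label{lem:local}
If $\chi$ is a cut-off supported in $\CB(a,r)$, then
\[
\|\chi u\|_{2+\ell}\lesssim r^{-2-\ell}M,\qquad \|f_\chi\|_{1+\ell}\lesssim r^{-3-\ell}M .
\]
In particular, $u(\by,\cdot)\in C^\ell(\R^3\setminus\{0\})$ for almost every $\by$.
\end{lem}

\begin{proof}
Let $\phi,\tilde\phi$ be cut-offs with $\tilde\phi=1$ near $\supp\phi$. On $\CB(a,2r)$ we have $|x|\ge2r$,
and hence $|\p^\alpha b|\lesssim r^{-2-|\alpha|}$. By \eqref{eq:norms},
\begin{equation}\label{eq:comm}
\|\phi u\|_m+r\|f_\phi\|_{m-1}\lesssim\|\tilde\phi u\|_m,\qquad 0\le m\le3 .
\end{equation}
Let $0\le m\le1+\ell$. Apply Lemma \ref{lem:hardy} with $z=y_k$ for fixed $\by$, using \eqref{eq:vanish} if $m=2$,
and integrate in $\by$. This gives $\|W\phi u\|_{m-1}\lesssim\|\phi u\|_m$.
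So \eqref{eq:res}, \eqref{eq:basic} and \eqref{eq:comm} yield
\begin{equation}\label{eq:boot}
\|\phi u\|_{m+1}\le\|f_\phi-W\phi u\|_{m-1}\lesssim r^{-1}\|\tilde\phi u\|_m,\qquad 0\le m\le1+\ell .
\end{equation}
Take cut-offs $\phi_0,\dots,\phi_{2+\ell}$ such that each equals $1$ near the support of the next one, and the last
equals $1$ on $\CB(a,r)$. Since $\|\phi_0u\|_0\lesssim M$, repeated use of \eqref{eq:boot} gives
$\|\phi_{2+\ell}u\|_{2+\ell}\lesssim r^{-2-\ell}M$. Both bounds now follow from \eqref{eq:comm} with
$\phi=\chi$, $\tilde\phi=\phi_{2+\ell}$ and $m=2+\ell$. The last assertion follows from the Sobolev embedding,
applied in countably many balls.
\end{proof}

\subsection{The leading term of the Fourier transform}
With $\ell,\nu,\tau$ as in \eqref{eq:param}, define
\begin{equation}\label{eq:U}
U_k(\by,\om)=-2\pi\,(i\om)^\nu\otimes\big[(-2i\om\cdot\nabla_x)^\ell u\big](\by,y_k),
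\end{equation}
where the factor $(i\om)^\nu\otimes{}$ is absent if $\nu=0$.
The next theorem contains all the local information about $\psi$ that we need.

\begin{thm}\label{thm:tail}
Let $\chi$ be a cut-off supported in $\CB(a,r)$. Then $\nabla_x^\nu(\chi u)$ has a tail of order $\tau$
with amplitudes $\chi(y_k)U_k(\by,\om)$, and
\begin{equation}\label{eq:tailbound}
[\nabla_x^\nu(\chi u)]_\tau\lesssim r^{-5/2-\ell}M .
\end{equation}
\end{thm}

\begin{proof}
Throughout the proof $\alpha$ runs over the multi-indices with $|\alpha|=\ell$.

\underline{Step 1: subtracting the Taylor term.}
Put
\[
g_{k,\alpha}(\by)=\p_x^\alpha(\chi u)(\by,y_k)=\chi(y_k)\,\p_x^\alpha u(\by,y_k),
\qquad \varphi_\alpha(x)=x^\alpha e^{-|x|/r}.
\]
For $\ell=1$ the two expressions for $g_{k,\alpha}$ agree by \eqref{eq:vanish}.
Since $\int\Lambda^{-2}d\xi=\pi^2r$, Fourier inversion and the Cauchy--Schwarz inequality give
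\begin{equation}\label{eq:g}
\|g_{k,\alpha}\|\lesssim r^{1/2}\|\chi u\|_{2+\ell}\lesssim r^{-3/2-\ell}M .
\end{equation}
The derivatives of $\varphi_\alpha$ of order $2+\ell$ are $O(|x|^{-1})$ at the origin. Thus
$\varphi_\alpha\in W^{2+\ell,2}(\R^3)$, and $\|\varphi_\alpha\|_{2+\ell}=Cr^{-1/2}$ by scaling.
Consequently the kernel
\[
h_k(\by,x)=\chi(x)u(\by,x)-\sum_\alpha g_{k,\alpha}(\by)\,\varphi_\alpha(x-y_k)
\]
satisfies $\|h_k\|_{2+\ell}\lesssim r^{-2-\ell}M$. Its $x$-derivatives of order at most $\ell$ vanish at $x=y_k$. Write
\[
f_\chi-W\chi u=F-\sum_{k,\alpha}g_{k,\alpha}\,\frac{\varphi_\alpha(x-y_k)}{|x-y_k|},
\qquad F=f_\chi-\sum_k\frac{h_k}{|x-y_k|}.
\]
Lemma \ref{lem:hardy} with $m=2+\ell$ and Lemma \ref{lem:local} show that $\|F\|_{1+\ell}\lesssim r^{-3-\ell}M$.

The Fourier transform of $e^{-|x|/r}/|x|$ is $4\pi\Lambda^{-1}$. Hence that of $\varphi_\alpha/|x|$ is
$4\pi(-2i\xi)^\alpha\Lambda^{-1-\ell}$. By \eqref{eq:basic} we obtain $\chi u=w_0+w_1$, where
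\begin{equation}\label{eq:w0}
\widehat w_0(\xi)=-\frac{4\pi}{\Lambda^{1+\ell}}\sum_{k,\alpha}(-2i\xi)^\alpha\,
(\Lambda+L)^{-1}\big(e^{-i\xi\cdot y_k}g_{k,\alpha}\big),
\qquad \widehat w_1(\xi)=(\Lambda+L)^{-1}\widehat F(\xi).
\end{equation}

\underline{Step 2: bounds.}
By \eqref{eq:res}, $\|w_1\|_{3+\ell}\le\|F\|_{1+\ell}\lesssim r^{-3-\ell}M$. For $|\xi|>R$ we have
\[
R^{2\tau-3}|\xi|^{2\nu}\le|\xi|^{5+2\ell}\le\min\{r,R^{-1}\}\,\Lambda^{3+\ell}.
\]
Therefore
\begin{equation}\label{eq:w1}
[\nabla_x^\nu w_1]_\tau\lesssim r^{-5/2-\ell}M,\qquad [\nabla_x^\nu w_1]_{\tau,\infty}=0 .
\end{equation}
Moreover, $|\xi|^\nu\|\widehat w_0(\xi)\|\lesssim r^{-3/2-\ell}M|\xi|^{-\tau}$ by \eqref{eq:res} and \eqref{eq:g}.
As $r\le1$, this proves \eqref{eq:tailbound}.

\underline{Step 3: asymptotics.}
We claim that for every $g\in\fh$,
\begin{equation}\label{eq:half}
\big\|\,2|\xi|^2(\Lambda+L)^{-1}\big(e^{-i\xi\cdot y_k}g\big)-e^{-i\xi\cdot y_k}g\,\big\|\to0,
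\qquad|\xi|\to\infty .
\end{equation}
The norm is at most $3\|g\|$, so it is enough to consider $g\in C_0^\infty(\R^{3N-3})$. In that case
\[
(\Lambda+L)\big(e^{-i\xi\cdot y_k}g\big)
=2|\xi|^2e^{-i\xi\cdot y_k}g+e^{-i\xi\cdot y_k}\big(2i\xi\cdot\nabla_{y_k}g+r^{-2}g+Lg\big).
\]
The last term is $O(|\xi|)$ in $\fh$. Applying $(\Lambda+L)^{-1}$ and using \eqref{eq:res}, we get \eqref{eq:half}.

Substituting \eqref{eq:half} into \eqref{eq:w0} and writing $\om=\xi/|\xi|$, we find that in $\fh$
\[
\widehat w_0(\xi)=-2\pi|\xi|^{-4-\ell}\sum_{k,\alpha}e^{-i\xi\cdot y_k}(-2i\om)^\alpha g_{k,\alpha}
+o(|\xi|^{-4-\ell}).
\]
The gradient $\nabla_x$ multiplies this by $i|\xi|\,\om\otimes{}$. Together with \eqref{eq:w1},
this gives \eqref{eq:tail} with the stated amplitudes.
\end{proof}

\section{Singular values of integral operators}\label{sect:sing}

In this section and the next, $\tau>3/2$ is arbitrary and $p=3/\tau<2$.

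\subsection{Bounds}
The first lemma estimates the counting function in terms of the Fourier transform of the kernel.

\begin{lem}\label{lem:count}
\leavevmode
\begin{enumerate}
\item Let $v_j$ be finitely or countably many kernels carried by balls $\CB_j$, with $\sum_j\|v_j\|_{L^2}^2<\infty$.
Suppose that no point lies in more than $\mu$ of the balls. Then for all $s>0$,
\[
s^p\,n\Big(s,\sum_jv_j\Big)\le2\mu^{p/2}\sum_j|\CB_j|^{1-p/2}\,[v_j]_\tau^p .
\]
\item If $v$ is carried by a ball $\CB$, then
$\limsup_{s\to0}s^pn(s,v)\le2|\CB|^{1-p/2}[v]_{\tau,\infty}^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Hilbert--Schmidt operator $T(f_j)_j=\sum_j\iop(v_j)f_j$ on $\bigoplus_jL^2(\CB_j)$, and let
$P$ be the spectral projection of $T^*T$ for $(s^2,\infty)$. Let $e_{j,\xi}$ be the function $e^{-i\xi\cdot x}$
placed in the $j$-th summand, so that $Te_{j,\xi}=\widehat v_j(\xi)$.
Plancherel's theorem, applied to an orthonormal basis of the range of $P$, gives the first of the relations
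\begin{equation}\label{eq:trace}
n(s,T)=\frac1{(2\pi)^3}\sum_j\int\|Pe_{j,\xi}\|^2\,d\xi,\qquad
\|Pe_{j,\xi}\|^2\le\min\big\{|\CB_j|,\ s^{-2}\|\widehat v_j(\xi)\|^2\big\}.
\end{equation}
The second holds because $P\le I$ and $P\le s^{-2}T^*T$. Hence, for any $R_j>0$,
\[
n(s,T)\le\sum_j\Big(|\CB_j|R_j^3+s^{-2}\int_{|\xi|>R_j}\|\widehat v_j(\xi)\|^2\,d\xi\Big).
\]
Let $c_j=[v_j]_\tau$, which we may assume to be positive and finite, and choose $R_j^\tau=c_js^{-1}|\CB_j|^{-1/2}$.
Then each of the two terms in the bracket is at most $s^{-p}|\CB_j|^{1-p/2}c_j^p$.
The operator $\iop(\sum_jv_j)$ is the product of $T$ and the map $f\mapsto(f|_{\CB_j})_j$, whose norm is
at most $\mu^{1/2}$. So $n(s,\sum_jv_j)\le n(s\mu^{-1/2},T)$, and (1) follows.

For a single kernel the chosen radius tends to infinity as $s\to0$. Thus for small $s$ the same computation works
with any number $c>[v]_{\tau,\infty}$ in place of $[v]_\tau$. This proves (2).
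\end{proof}

\subsection{Perturbations}
We also need a familiar stability property, cf.\ \cite[Section 11.6]{BS}.

\begin{lem}\label{lem:pert}
Let $v$ and $v^{(J)}$, $J=1,2,\dots$, be kernels such that $\lim_{s\to0}s^pn(s,v^{(J)})=c_J$. Suppose that
\[
c_J\to c<\infty\quad\text{and}\quad\limsup_{s\to0}s^pn(s,v-v^{(J)})\to0\qquad\text{as }J\to\infty .
\]
Then $\lim_{s\to0}s^pn(s,v)=c$.
\end{lem}

\begin{proof}
Ky Fan's inequality $n(s_1+s_2,T_1+T_2)\le n(s_1,T_1)+n(s_2,T_2)$ gives, for $0<\varepsilon<1$,
\[
n\big((1+\varepsilon)s,v^{(J)}\big)-n\big(\varepsilon s,v-v^{(J)}\big)\le n(s,v)
\le n\big((1-\varepsilon)s,v^{(J)}\big)+n\big(\varepsilon s,v-v^{(J)}\big).
\]
Multiply by $s^p$ and let $s\to0$, then $J\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\section{Spectral asymptotics for the model problem}\label{sect:model}

We now show that the tail of a kernel determines the asymptotics of its singular values.

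\begin{thm}\label{thm:weyl}
Let $v$ be a kernel carried by a ball $\CB$. Suppose that $v$ has a tail of order $\tau$ with amplitudes
$G_k(\by,\om)$, and that $G_k$ vanishes for $y_k\notin\CB$. Then
\begin{equation}\label{eq:weyl}
\lim_{s\to0}s^pn(s,v)=\frac1{24\pi^3}\int_{\R^3}\int_{\Sph}\sigma(x,\om)^{p/2}\,d\om\,dx,
\qquad\sigma(x,\om)=\sum_{k=1}^{N-1}\int_{y_k=x}|G_k(\by,\om)|^2 .
\end{equation}
\end{thm}

\begin{proof}
Write $G_k=\sum_\alpha\om^\alpha g_{k,\alpha}$, a finite sum with $g_{k,\alpha}\in\fh$.

\underline{Step 1: reduction to a smooth model.}
Let $\Phi_\alpha\in L^2(\R^3)$ be the inverse Fourier transform of $\xi^\alpha\jb{\xi}^{-\tau-|\alpha|}$,
multiplied by a function from $C_0^\infty(\CB(0,1))$ that equals $1$ at the origin.
On the Fourier side this multiplication is a convolution with a Schwartz function of integral $1$.
The mean value theorem and the inequality $\jb{\xi+\zeta}^{-1}\le2\jb{\xi}^{-1}\jb{\zeta}$ therefore give
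\begin{equation}\label{eq:Phi}
\widehat\Phi_\alpha(\xi)=\xi^\alpha\jb{\xi}^{-\tau-|\alpha|}+O\big(\jb{\xi}^{-\tau-1}\big).
\end{equation}
Approximate $g_{k,\alpha}$ in $\fh$ by functions $g'_{k,\alpha}\in C_0^\infty(\{\by:y_k\in\CB\})$, and put
\begin{equation}\label{eq:model}
v'(\by,x)=\sum_{k,\alpha}g'_{k,\alpha}(\by)\,\Phi_\alpha(x-y_k).
\end{equation}
All these kernels are carried by the ball $\CB'=\CB+\CB(0,1)$. By \eqref{eq:Phi}, $v'$ has a tail of order $\tau$
with amplitudes $\sum_\alpha\om^\alpha g'_{k,\alpha}$. Hence
$[v-v']_{\tau,\infty}\lesssim\sum_{k,\alpha}\|g_{k,\alpha}-g'_{k,\alpha}\|$, and
Lemma \ref{lem:count}(2) shows that $\limsup_{s\to0}s^pn(s,v-v')\to0$ as $g'\to g$.
The function $\sigma'$ built from $g'$ tends to $\sigma$ in $L^1(\CB\times\Sph)$. Since $p/2<1$,
H\"older's inequality shows that the integral in \eqref{eq:weyl} is finite and is the limit of the
corresponding integrals for $\sigma'$. By Lemma \ref{lem:pert}, it remains to prove \eqref{eq:weyl}
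for the kernel \eqref{eq:model}. We drop the primes on $v$, $g$ and $\sigma$.

\underline{Step 2: action on oscillating functions.}
Let $T=\iop(v)$. Then
\[
(Tf)(\by)=\sum_{k,\alpha}g_{k,\alpha}(\by)\,(C_\alpha f)(y_k),\qquad
(C_\alpha f)(z)=\int\Phi_\alpha(x-z)f(x)\,dx,
\]
that is, $C_\alpha=\widehat\Phi_\alpha(i\nabla)$. Expand $\|Tf\|^2$ as a sum over pairs of indices $k,l$.
Separating the terms with $k=l$, we get
\[
T^*T=\sum_{\alpha,\beta}C_\alpha^*\,\sigma_{\alpha\beta}\,C_\beta+Q,\qquad
\sigma_{\alpha\beta}(x)=\sum_k\int_{y_k=x}\overline{g_{k,\alpha}}\cdot g_{k,\beta}\ \in C_0^\infty(\CB).
\]
Note that $\sum_{\alpha,\beta}\om^{\alpha+\beta}\sigma_{\alpha\beta}(x)=\sigma(x,\om)$.
The operator $Q$ collects the terms with $k\ne l$. Each has the form $C_\alpha^*Q'C_\beta$, where the kernel of $Q'$
is the integral of $\overline{g_{k,\alpha}}\cdot g_{l,\beta}$ over the variables other than $y_k$ and $y_l$.
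That kernel lies in $C_0^\infty(\R^6)$, and hence so does the kernel of $Q$.

Fix $\eta\in\R^3\setminus\{0\}$, let $\om=\eta/|\eta|$, and define non-negative bounded operators in $L^2(\R^3)$ by
\[
S_t=t^{2\tau}e^{it\eta\cdot x}\,T^*T\,e^{-it\eta\cdot x},\qquad (Sf)(x)=|\eta|^{-2\tau}\sigma(x,\om)f(x).
\]
We claim that
\begin{equation}\label{eq:core}
\|S_tf-Sf\|_{L^2}\to0\quad\text{as }t\to\infty,\qquad f\in C_0^\infty(\R^3).
\end{equation}
Indeed, $\|Q(e^{-it\eta\cdot x}f)\|_{L^2}$ decays faster than any power of $t$, by integration by parts. Next,
$t^\tau e^{it\eta\cdot x}C_\alpha e^{-it\eta\cdot x}=t^\tau\widehat\Phi_\alpha(t\eta+i\nabla)$.
By \eqref{eq:Phi}, the function $t^\tau\widehat\Phi_\alpha(t\eta+\zeta)$ tends to $|\eta|^{-\tau}\om^\alpha$
for each $\zeta$ and is bounded by $C|\eta|^{-\tau}\jb{\zeta}^\tau$. So this multiplier and its adjoint are uniformly
bounded from $W^{m+\tau,2}$ to $W^{m,2}$ for every real $m$, and converge strongly there to the constant
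$|\eta|^{-\tau}\om^\alpha$. Multiplication by $\sigma_{\alpha\beta}$ is bounded in $W^{\tau,2}$
and commutes with the exponentials. This proves \eqref{eq:core}.

\underline{Step 3: counting.}
For $f\in C_0^\infty(\R^3)$ we have
\[
(S_t+1)^{-1}(S+1)f-f=(S_t+1)^{-1}(S-S_t)f\to0 .
\]
The vectors $(S+1)f$ are dense, so $(S_t+1)^{-1}\to(S+1)^{-1}$ strongly.
When self-adjoint contractions converge strongly, so do their spectral projections for an interval whose
endpoints are not eigenvalues of the limit, see \cite[Theorem VIII.24]{RS1}. Consequently
\begin{equation}\label{eq:proj}
\mathbf 1_{(1,\infty)}(S_t)\to\mathbf 1_{(1,\infty)}(S)\quad\text{strongly},
\end{equation}
unless $1$ is an eigenvalue of $S$. The set $\{(x,\eta):\sigma(x,\eta/|\eta|)=|\eta|^{2\tau}\}$ has measure zero,
as one sees in polar coordinates for $\eta$. Thus \eqref{eq:proj} holds for almost every $\eta$.

Now use \eqref{eq:trace} for the single ball $\CB'$, with $s=t^{-\tau}$, and substitute $\xi=t\eta$. Since $s^p=t^{-3}$,
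\[
s^pn(s,v)=\frac1{(2\pi)^3}\int\big\|\mathbf 1_{(1,\infty)}(S_t)\,\mathbf 1_{\CB'}\big\|_{L^2}^2\,d\eta .
\]
By \eqref{eq:trace} and \eqref{eq:Phi}, the integrand does not exceed $\min\{|\CB'|,C|\eta|^{-2\tau}\}$, which is
integrable. By \eqref{eq:proj} and dominated convergence,
\[
\lim_{s\to0}s^pn(s,v)=\frac1{(2\pi)^3}\,\big|\{(x,\eta):|\eta|^{2\tau}<\sigma(x,\eta/|\eta|)\}\big| .
\]
Integrating in $|\eta|$ we arrive at \eqref{eq:weyl}.
\end{proof}

\section{Proof of Theorems \ref{thm:gen} and \ref{thm:asym}}\label{sect:proof}

Let $\ell,\nu,\tau,p$ be as in \eqref{eq:param}, and assume that $\lat{\rho}{p/2}<\infty$.

\subsection{A partition of unity}
We use the usual Whitney construction on $\R^3\setminus\{0\}$. Choose a maximal family of disjoint balls
$\CB(a_j,r_j/10)$, where $r_j=r(a_j)$, $j=1,2,\dots$. The function $r(\cdot)$ has Lipschitz constant $1/4$.
By maximality, the balls $\CB(a_j,r_j/2)$ therefore cover $\R^3\setminus\{0\}$.
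Also $|r(x)-r_j|\le r_j/4$ on $\CB_j=\CB(a_j,r_j)$. A comparison of volumes then shows that the balls $\CB_j$ have
bounded overlap and form a locally finite cover of $\R^3\setminus\{0\}$.
Take $0\le\phi\in C_0^\infty(\CB(0,1))$ with $\phi=1$ on $\CB(0,1/2)$, and divide each function $\phi((x-a_j)/r_j)$
by the sum of all of them. This produces functions $\theta_j$ with
\[
0\le\theta_j\in C_0^\infty(\CB_j),\qquad|\p^\alpha\theta_j|\lesssim r_j^{-|\alpha|},\qquad
\sum_j\theta_j=1\ \text{ on }\R^3\setminus\{0\}.
\]

\begin{lem}\label{lem:sum}
The numbers $\varepsilon_j=r_j^{-\nu}M(a_j)$ satisfy $\sum_j\varepsilon_j^p<\infty$.
\end{lem}

\begin{proof}
Consider first the indices with $r_j=1$. Each ball $\CB(a_j,2)$ meets a bounded number of unit lattice cubes, and
each cube meets a bounded number of these balls. Since $p/2<1$, this part of the sum is at most
$C\lat{\rho}{p/2}^{p/2}$.

Now let $r_j<1$, so that $|a_j|=4r_j$. The density is bounded, because
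$\rho(x)^{1/2}\le\int\|\widehat u(\xi)\|\,d\xi\lesssim\|u\|_{W^{2,2}}$.
Hence $\varepsilon_j\lesssim r_j^{3/2-\nu}\le r_j^{1/2}$.
By disjointness, the number of indices with $2^{-i-1}\le r_j<2^{-i}$ is bounded uniformly in $i\ge0$.
This part of the sum is therefore dominated by a geometric series.
\end{proof}

\subsection{Removing the cut-offs}
Put $v_j=\nabla_x^\nu(\theta_ju)$, so that $\sum_jv_j=\nabla_x^\nu u$ almost everywhere.
By Lemma \ref{lem:local} and \eqref{eq:norms}, $\|v_j\|_{L^2}\lesssim\varepsilon_j$. Since $p<2$, these norms are
square-summable. By \eqref{eq:tailbound} and the identity $(4+\ell)p=3+\nu p$,
\[
|\CB_j|^{1-p/2}[v_j]_\tau^p\lesssim r_j^{3-(4+\ell)p}M(a_j)^p=\varepsilon_j^p .
\]
Let $\chi_J=\sum_{j\le J}\theta_j$ and $v^{(J)}=\nabla_x^\nu(\chi_Ju)$. Lemma \ref{lem:count}(1) gives,
uniformly in $s>0$ and $J$,
\begin{equation}\label{eq:two}
s^pn(s,v^{(J)})\lesssim\sum_{j\le J}\varepsilon_j^p,\qquad
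s^pn(s,\nabla_x^\nu u-v^{(J)})\lesssim\sum_{j>J}\varepsilon_j^p .
\end{equation}
By Theorem \ref{thm:tail} and linearity, $v^{(J)}$ has a tail of order $\tau$ with amplitudes $\chi_J(y_k)U_k$.
So Theorem \ref{thm:weyl} shows that $s^pn(s,v^{(J)})$ tends to
\[
c_J=\frac1{24\pi^3}\int_{\R^3}\int_{\Sph}\chi_J(x)^p\,\sigma_*(x,\om)^{p/2}\,d\om\,dx,\qquad
\sigma_*(x,\om)=\sum_{k=1}^{N-1}\int_{y_k=x}|U_k(\by,\om)|^2 .
\]
The numbers $c_J$ are bounded, by Lemma \ref{lem:sum} and the first inequality in \eqref{eq:two}.
Since $\chi_J\uparrow1$ on $\R^3\setminus\{0\}$, their limit is given by monotone convergence.
The second inequality in \eqref{eq:two} allows us to apply Lemma \ref{lem:pert}, and we conclude that
\begin{equation}\label{eq:final}
\lim_{s\to0}s^pn(s,\nabla_x^\nu u)=c,\qquad
c=\frac1{24\pi^3}\int_{\R^3}\int_{\Sph}\sigma_*(x,\om)^{p/2}\,d\om\,dx<\infty .
\end{equation}
Equivalently, the singular values $s_k$ of $\iop(\nabla_x^\nu u)$ satisfy $ks_k^p\to c$.
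In view of \eqref{eq:factor}, this means that $k^{2/p}\lambda_k\to c^{2/p}$,
where $\lambda_k=\lambda_k(\SG)$ if $\nu=0$ and $\lambda_k=\lambda_k(\SK)$ if $\nu=1$.

\subsection{Asymptotic coefficients}
It remains to identify $c$. Since $|\om|=1$, the definition \eqref{eq:U} gives, for both values of $\nu$,
\[
\sigma_*(x,\om)=4^{1+\ell}\pi^2\sum_{j=1}^N\sum_{k=1}^{N-1}\int_{y_k=x}
\big|\big[(\om\cdot\nabla_x)^\ell\psi_j\big](\by,y_k)\big|^2 .
\]
In $\psi_j(\by,x)$ the variables $x$ and $y_k$ occupy two different arguments of $\psi$. As $j$ and $k$ vary, every
ordered pair of different arguments occurs exactly once.

If $\ell=0$, the double sum therefore equals $16H(x)$, and $\sigma_*=(8\pi)^2H$.
Integration over $\Sph$ contributes a factor $4\pi$. For $p=3/4$ and $p=1$ respectively we have
\[
\frac{4\pi\,(8\pi)^{3/4}}{24\pi^3}=\frac13\Big(\frac2\pi\Big)^{5/4},\qquad
\frac{4\pi\cdot8\pi}{24\pi^3}=\frac4{3\pi}.
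\]
Thus $c=A$ for $\nu=0$ and $c=B$ for $\nu=1$. This proves Theorem \ref{thm:gen}.

If $\ell=1$, the $N(N-1)$ terms are equal by antisymmetry. The double sum is then $24^2E(x,\om)$, and
$\sigma_*=(96\pi)^2E$. For $p=3/5$ and $p=3/4$ respectively we have
\[
\frac{(96\pi)^{3/5}}{24\pi^3}=\Big(\frac1{3\pi^6}\Big)^{2/5},\qquad
\frac{(96\pi)^{3/4}}{24\pi^3}=\Big(\frac8{3\pi^9}\Big)^{1/4}.
\]
Thus $c=A_{\rm asym}$ for $\nu=0$ and $c=B_{\rm asym}$ for $\nu=1$. This proves Theorem \ref{thm:asym}.
\qed

\end{document}
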